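\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On the Fisher information in binary panel models\\ with three or more periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The range condition for the adjoint score operator, which decides whether a Fisher information is non-zero, is analysed in the binary choice panel model with fixed effects. With two periods it singles out the logistic link (Chamberlain, 2010). It is shown that with three periods it singles out three explicit families among all continuous strictly increasing links. This solves a functional equation left open by Davezies, D'Haultf{\oe}uille and Mugnier (2023), and for other smooth links it rules out estimation of the slope at the parametric rate. With four periods no finite-dimensional list of links exists. The question of the same authors whether their moment estimator is efficient for more than three periods is also answered: it is efficient unless the exponents of the link satisfy one of finitely many linear relations, and it can be inefficient if they do.
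\end{abstract}

\section{Introduction}

\textit{Panel data} follow $N$ units over $T$ periods, which allows one to control for unobserved characteristics that do not change with time. The price is one nuisance parameter per unit, and since Neyman and Scott \cite{NS48} it has been understood that this can obstruct inference when $T$ is small. The basic non-linear example is the \textit{binary choice model} $Y_t=1\{X_t\cdot\beta+a\ge\varepsilon_t\}$, $t=1,\dots,T$. Here the errors $\varepsilon_t$ are i.i.d.\ with a known distribution function $F$, the `link', and the `fixed effect' $a$ may depend on the covariates in an arbitrary way. One wants to know for which links the slope $\beta$ can be estimated at rate $\sqrt N$.

For the logistic link this is possible by conditioning on a sufficient statistic \cite{R60,A70}. Chamberlain \cite{C10} proved the converse for $T=2$: every other link has zero Fisher information, and with bounded covariates $\beta$ may not even be identified. Johnson \cite{J04} and Bonhomme \cite{B12} related both questions in general models to the existence of moment conditions that are free of the fixed effect. Such conditions are by now well understood for logit models \cite{DHW25}, while work on other links has turned to approximate moment conditions \cite{DW23} and to partial identification \cite{BLM26,CRZ26}.

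Chamberlain's theorem does not extend to longer panels. Davezies, D'Haultf{\oe}uille and Mugnier \cite{DDM23}, following an example in \cite{J04}, found a moment condition whenever the odds $F/(1-F)$, or their reciprocal, are a sum of $T-1$ exponentials. They showed that for $T=3$ the resulting estimator is efficient, apart from one exceptional ratio of exponents, and they left the following two problems open.
\begin{enumerate}
\item Find all links that solve the functional equation governing the case $T=3$ (see \cite[Section 2.1]{DDM23} and (\ref{fe}) below).
\item Decide whether their estimator attains the efficiency bound when $T>3$ (see \cite[Section 4]{DDM23}).
\end{enumerate}

These problems are related to a range condition that Nickl and Paternain \cite{NP22} used for an elliptic inverse problem. By a theorem of van der Vaart \cite{vdV91}, a functional has positive information exactly when it lies in the range of the adjoint score operator. In \cite{NP22} this range condition is rewritten as a transport equation, whose solvability is then examined along the orbits of a vector field. In a panel model the fixed effect moves the index vector $(X_t\cdot\beta)_t$ along the orbits of the constant field $(1,\dots,1)$, and the range condition again becomes a transport equation. Its unknown is now confined to a space of dimension $2^T$ determined by $F$, so that solvability turns into a question about the link.

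\smallskip

In this article we solve both problems. Theorem \ref{main} shows, with no smoothness assumption, that the three-period equation holds if and only if the odds are a quotient of two solutions of one linear differential equation of order three with constant coefficients. This gives the family of \cite{J04,DDM23} and exactly two more, which appear to be new. Theorem \ref{infer} draws the statistical consequences and is the three-period counterpart of Chamberlain's theorem. Proposition \ref{four} shows that three is the largest number of periods for which a finite-dimensional list exists. The second problem is settled in Theorem \ref{gmm}.

\section{Information geometry in panel models with fixed effects}\label{geom}

This section derives the range condition. Its statistical conclusions are known in substance \cite{C10,J04,B12}; we include the short proofs, arranged as in \cite{NP22}.

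\subsection{Measurement setup}

A \textit{link} is a continuous, strictly increasing distribution function $F:\R\to(0,1)$. For $v\in\R^T$ and $y\in\{0,1\}^T$ set
$$\pi_y(v)=\prod_{t=1}^TF(v_t)^{y_t}(1-F(v_t))^{1-y_t},\qquad \one=(1,\dots,1).$$
We observe $N$ independent copies of $(X,Y)$, where $X$ is a $T\times d$ matrix with rows $X_t$ and law $\nu$, and
\begin{equation}\label{model}
P_\theta(y|x)=\int\pi_y(x\beta+a\one)\,Q(da|x),\qquad\theta=(\beta,Q).
\end{equation}
The link is known, while $\beta\in\R^d$ and the Markov kernel $Q$ are not. We write $P_\theta$ for the law of $(X,Y)$ and impose the following at the true parameter.

\begin{condition}\label{cond}
The link has a bounded continuous derivative. The law $\nu$ has bounded support and a Lebesgue density, and $\beta\ne0$. There is a continuous function $\kappa>0$ such that $Q(da|x)\ge\kappa(a)da$ for all $x$.
\end{condition}

We identify a function $m:\{0,1\}^T\to\R$ with the polynomial $m(z)$ that interpolates it and is \textit{multi-affine}, that is, of degree at most one in each variable. Its mean at index $v$ is
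$$\bar m(v)=\sum_ym(y)\pi_y(v)=m(F(v)),\qquad F(v)=(F(v_1),\dots,F(v_T)).$$
The space of \textit{moment functions} at $v$ is
\begin{equation}\label{M}
\M(v)=\{m:\bar m(v+a\one)=0\text{ for all }a\in\R\}.
\end{equation}
It is unchanged when a multiple of $\one$ is added to $v$.

\subsection{The adjoint score and the transport equation}

Let the tangent space $H$ consist of the pairs $h=(b,k)$ with $b\in\R^d$ and $k(x,a)$ bounded, measurable and such that $\int k(x,a)Q(da|x)=0$. Put $\theta+sh=(\beta+sb,(1+sk)Q)$, and let $\bar H$ be the closure of $H$ in $\R^d\oplus L^2(\nu\otimes Q)$. Under Condition \ref{cond} the probabilities (\ref{model}) are bounded away from zero on the support of $\nu$. By dominated convergence,
\begin{equation}\label{chi}
\chi^2(P_{\theta+sh},P_\theta)=s^2\|\A_\theta h\|_{L^2(P_\theta)}^2+o(s^2),
\end{equation}
where the score operator $\A_\theta:\bar H\to L^2(P_\theta)$ is bounded and given by
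$$\A_\theta h=b\cdot\dot\ell+\frac{\int\pi_y(x\beta+a\one)k(x,a)Q(da|x)}{P_\theta(y|x)},\qquad \dot\ell(x,y)=\frac{\int x^\top\nabla\pi_y(x\beta+a\one)Q(da|x)}{P_\theta(y|x)}.$$
Writing $w_x=w(x,\cdot)$ for $w\in L^2(P_\theta)$, Fubini's theorem gives
$$\A_\theta^*w=\Big(\E[w\dot\ell],\ \bar w_x(x\beta+a\one)-\E[w|X=x]\Big).$$
The functional $\psi\cdot\beta$, $\psi\in\R^d$, is represented by $(\psi,0)\in\bar H$. Since $Q(\cdot|x)$ has full support, the second component of $\A_\theta^*w$ vanishes if and only if, for $\nu$-almost every $x$,
\begin{equation}\label{transport}
\one\cdot\nabla\bar w_x=0\quad\text{along the orbit }a\mapsto x\beta+a\one.
\end{equation}
The solutions of this transport equation are the sums of a constant and an element of $\M(x\beta)$. Let $\Pi_x$ be the orthogonal projection of $L^2(P_\theta(\cdot|x))$ onto $\M(x\beta)$, and define the efficient score and information by
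$$\tilde\ell=\Pi_X\dot\ell,\qquad\I_\theta=\E[\tilde\ell\,\tilde\ell^\top].$$

\subsection{Non-existence of $\sqrt N$-consistent estimators}

The local risk of a sequence $\hat\psi=(\hat\psi_N)$ of estimators of $\psi\cdot\beta$ is
$$\mathcal R_\theta(\hat\psi)=\sup_{h=(b,k)\in H}\ \limsup_{N\to\infty}\ N\,\E_{\theta+h/\sqrt N}\big(\hat\psi_N-\psi\cdot(\beta+b/\sqrt N)\big)^2 .$$

\begin{theorem}\label{range}
Assume Condition \ref{cond}. Then $\inf_k\|\A_\theta(b,k)\|^2=b^\top\I_\theta b$, and $(\psi,0)$ lies in the range of $\A_\theta^*$ if and only if $\psi$ lies in the range of $\I_\theta$. If it does not, then $\mathcal R_\theta(\hat\psi)=\infty$ for every $\hat\psi$. If $\M(X\beta)=\{0\}$ almost surely, this is the case for every $\psi\neq0$.
\end{theorem}

\begin{proof}
The orthogonal complement of the nuisance scores $\A_\theta(0,k)$ is the space of solutions $w$ of (\ref{transport}). As $\E[\dot\ell|X]=0$, the projection of $\dot\ell$ onto this space is $\tilde\ell$. This gives the infimum. It also shows that the vectors $\E[w\dot\ell]=\E[w\tilde\ell]$, for such $w$, fill the range of $\I_\theta$.

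If $\psi$ is not in that range, then for any $M$ there is $b\in\ker\I_\theta$ with $\psi\cdot b=M$, and hence $h=(b,k)\in H$ with $\|\A_\theta h\|\le1$. By (\ref{chi}), the $\chi^2$-divergence of $P^N_{\theta+h/\sqrt N}$ from $P_\theta^N$ is eventually at most $2$. By the Cauchy--Schwarz inequality, the means of $\hat\psi_N$ under these two laws differ by at most $\sqrt2$ times its standard deviation under $P_\theta^N$. Adding the two biases gives $M\le(2+\sqrt2)\mathcal R_\theta(\hat\psi)^{1/2}$, and $M$ was arbitrary.
\end{proof}

We call $\beta$ \textit{identified} if $P_{(b,Q')}=P_\theta$ implies $b=\beta$, whatever the kernel $Q'$.

\begin{proposition}\label{nonid}
Assume Condition \ref{cond} and $\M(v^0)=\{0\}$. If $X\beta$ takes its values in a small enough neighbourhood of $v^0$, then $\beta$ is not identified.
\end{proposition}

\begin{proof}
Let $\pi=(\pi_y)_y$. The matrix $\Gamma_b(x)=\int(\pi\pi^\top)(xb+a\one)Q(da|x)$ dominates the same integral against $\kappa(a)da$, which is continuous in $xb$ and positive definite at $v^0$. So $\Gamma_b(x)^{-1}$ is uniformly bounded for $b$ near $\beta$, and
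$$k(x,a)=\pi(xb+a\one)^\top\Gamma_b(x)^{-1}\big(P_{(\beta,Q)}(\cdot|x)-P_{(b,Q)}(\cdot|x)\big)$$
tends to zero uniformly as $b\to\beta$. By construction $\int\pi(xb+a\one)(1+k)dQ=P_\theta(\cdot|x)$. Summing over $y$ shows that $(1+k)Q$ is a Markov kernel.
\end{proof}

\subsection{Gaussian effects}

Positive results will be stated for \textit{Gaussian effects}, meaning that the true $Q(\cdot|x)$ is a non-degenerate normal law $Q$ that does not depend on $x$. The model itself remains unrestricted. Put $x^s=x+s\one\beta^\top/|\beta|^2$. Then $x^s\beta=x\beta+s\one$, and $x^sb-xb$ is a multiple of $\one$ for every $b$.

\begin{lemma}\label{gauss}
Assume Condition \ref{cond} and Gaussian effects, and let $\nu(D)=1$. For $\nu$-almost every $x$ the following holds: a bounded continuous function $\xi$ with $\int\xi(a+s)Q(da)=0$ whenever $x^s\in D$ vanishes identically.
\end{lemma}

\begin{proof}
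As $\nu$ has a density, Fubini's theorem shows that $\{s:x^s\in D\}$ has positive measure for $\nu$-almost every $x$. The integral is analytic in $s$, so it vanishes for all $s$, and Gaussian convolution is injective on bounded functions.
\end{proof}

Now $b^\top\I_\theta b=0$ means that $\int xb\cdot\nabla\bar m(x\beta+a\one)Q(da)=0$ for $\nu$-almost every $x$ and all $m\in\M(x\beta)$. For such $m$ the derivative in direction $\one$ vanishes on the orbit. So for Gaussian effects, Lemma \ref{gauss} shows that $b^\top\I_\theta b=0$ if and only if $\nu$-almost every $x$ satisfies
\begin{equation}\label{flat}
xb\cdot\nabla\bar m(x\beta+a\one)=0\qquad\text{for all }a\in\R,\ m\in\M(x\beta).
\end{equation}

\section{Application to three and more periods}

\subsection{Basic setting}

Let $G=F/(1-F)$ denote the odds. Dividing (\ref{M}) by $\prod_t(1-F(v_t+a))$, we see that $m\in\M(v)$ if and only if the polynomial
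$$\tilde m(g)=\sum_ym(y)\prod_tg_t^{y_t}$$
vanishes at $g_t=G(v_t+a)$ for all $a$. Letting $a\to\mp\infty$ shows that $m(0,\dots,0)=m(1,\dots,1)=0$. For $T=2$ it follows that
\begin{equation}\label{two}
\M(v_1,v_2)\ne\{0\}\iff v_2-v_1\in\Lambda:=\{s:G(\cdot+s)/G\text{ is constant}\}.
\end{equation}
The set $\Lambda$ is a closed subgroup of $\R$. Either $\Lambda=\R$, so that $G$ is an exponential and $F$ is logistic, or $\Lambda$ is countable. This is the core of Chamberlain's theorem.

For $T=3$, the space $\M(v)$ is non-trivial exactly when there are six coefficients, not all zero, with
\begin{equation}\label{fe}
\sum_{t}\alpha_t(v)G(v_t+a)+\sum_{s<t}\alpha_{st}(v)G(v_s+a)G(v_t+a)=0\qquad\text{for all }a\in\R.
\end{equation}
This is equation (2.3) of \cite{DDM23}, where it is required to hold for an open set of $v$.

\subsection{Solutions of the three-period equation and model examples}

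Write $e_\mu(x)=\int_0^xe^{\mu s}ds$, so that $e_0(x)=x$.

\begin{theorem}\label{main}
Let $F$ be any link and $T=3$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\M(v)\ne\{0\}$ for all $v$ in a set of positive Lebesgue measure.
\item[(b)] $\M(v)\ne\{0\}$ for all $v\in\R^3$.
\item[(c)] $G=f_1/f_0$, where $f_0,f_1$ are non-zero solutions of the same homogeneous linear differential equation of order three with constant coefficients.
\item[(d)] $G$ has one of the forms
\begin{align}
G(x)&=c_1e^{\lambda x}+c_2e^{\mu x}\quad\text{or}\quad 1/G(x)=c_1e^{-\lambda x}+c_2e^{-\mu x},&&\lambda,\mu>0,\tag{I}\\
G(x)&=\frac{c_1+c_2e^{\mu x}}{1+c_3e^{-\lambda x}},&&\lambda,\mu>0,\tag{II}\\
G(x)&=c_1\frac{e_\mu(x-x_0)}{e_{-\lambda}(x-x_0)},&&\lambda,\mu\ge0,\ \lambda+\mu>0,\tag{III}
\end{align}
with $c_1,c_2,c_3>0$ and $x_0\in\R$.
\end{enumerate}
\end{theorem}

Every function in (d) is the odds of an analytic link with bounded derivative. For (III) one sees this by writing the quotient as $\int_0^1e^{\mu s(x-x_0)}ds/\int_0^1e^{-\lambda s(x-x_0)}ds$. Family (I) is that of \cite{J04,DDM23} and includes the logistic link.

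The implications (a)$\Rightarrow$(c)$\Rightarrow$(d) are proved in Section \ref{pfmain}, and (b)$\Rightarrow$(a) is trivial. Let us check (d)$\Rightarrow$(b). In family (I), any three translates of $G$, or of $1/G$, are linearly dependent. In (II) and (III), the numerator $f_1$ and denominator $f_0$ lie in the translation invariant space $\mathcal E=\spn(1,e_\mu,e_{-\lambda})$ of dimension three. Taking coordinates in a basis of $\mathcal E$, put
\begin{equation}\label{det}
m(y)=\det\big[(1-y_t)f_1(\cdot+v_t)-y_tf_0(\cdot+v_t)\big]_{t=1,2,3}.
\end{equation}
This is multi-affine in $y$. When $y_t$ is replaced by $F(v_t+a)$, the three rows become elements of $\mathcal E$ that vanish at $a$, so they are dependent. Hence $m\in\M(v)$. If $v_2\ne v_3$, the translates of $f_1$ by $v_2$ and $v_3$ span $\spn(1,e_\mu)$, which contains no translate of $f_0$, so $m(1,0,0)\ne0$. If $v_2=v_3$, then $y_2-y_3\in\M(v)$.

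\begin{example}[Logistic mixtures]
Let $z=e^x$ and $F=pz/(z+\alpha)+(1-p)z/(z+\alpha')$, with $0<p<1$ and distinct $\alpha,\alpha'>0$. Then
$$G=\frac{p\alpha'+(1-p)\alpha+z}{p\alpha+(1-p)\alpha'+\alpha\alpha'z^{-1}}$$
is in family (II). It has both zeros and poles in the complex $x$-plane, so neither $G$ nor $1/G$ is a sum of exponentials. For all of (II), formula (\ref{det}) is a constant multiple of
$$\det\big[(1-y_t)e^{\mu v_t},\ \ c_1(1-y_t)-y_t,\ \ y_te^{-\lambda v_t}\big]_{t=1,2,3}.$$
\end{example}

\begin{example}[Tails]
Family (III) contains $G(x)=(e^x-1)/x$, for which $F(x)\sim1/|x|$ as $x\to-\infty$. On the other hand, every link in (d) is analytic, satisfies $|\log G(x)|\le C(1+|x|)$, and has at least one exponentially small tail. This excludes the Laplace, probit, complementary log-log, Cauchy and Student links.
\end{example}

\subsection{Inference from three periods}

\begin{theorem}\label{infer}
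Let $T=3$ and assume Condition \ref{cond}.
\begin{enumerate}
\item[(a)] Suppose $F$ is in none of the families (I)--(III). Then $\I_\theta=0$, and $\mathcal R_\theta(\hat\psi)=\infty$ for every $\psi\neq0$ and every $\hat\psi$. Moreover, almost every $v^0\in\R^3$ has a neighbourhood such that $\beta$ is not identified when $X\beta$ takes its values there.
\item[(b)] Suppose $F$ is in one of these families and the effects are Gaussian. Then $\I_\theta$ is non-singular and $\beta$ is identified. For any compact $\mathcal B\subset\R^d\setminus\{0\}$ there are estimators $\hat\beta_N$, depending only on $F$, $\mathcal B$ and the data, such that $\mathcal R_\theta(\psi\cdot\hat\beta)<\infty$ for all $\psi$ whenever $\beta$ is interior to $\mathcal B$.
\end{enumerate}
\end{theorem}

In case (a), Theorem \ref{main} gives $\M(v)=\{0\}$ for almost every $v$. Since $X\beta$ has a density, Theorem \ref{range} and Proposition \ref{nonid} apply. Part (b) is proved in Section \ref{pfinfer}.

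\subsection{Loss of rigidity with four periods}

With one more period, a link with positive information can be prescribed freely on any bounded interval.

\begin{proposition}\label{four}
Let $T=4$ and assume Condition \ref{cond}. Suppose that $G(x)=e^x$ for $|x|\ge L$, but not for all $x$. Then $\M(v)\neq\{0\}$ on the open set
$$O=\{v:\min(v_3,v_4)>\max(v_1,v_2)+2L\}.$$
If the effects are Gaussian and $X\beta\in O$ with positive probability, then $\I_\theta$ is non-singular.
\end{proposition}

\begin{proof}
Fix $v\in O$ and let $m_{st}(y)=y_s(1-y_t)e^{v_t}-y_t(1-y_s)e^{v_s}$ be the logit moment function. Write $F_t=F(v_t+a)$ and $G_t=G(v_t+a)$. At $v+a\one$,
$$\bar m_{st}=(1-F_s)(1-F_t)(G_se^{v_t}-G_te^{v_s}).$$
If $\bar m_{12}\ne0$ there, then $\max(v_1,v_2)+a>-L$. Hence $v_3+a$ and $v_4+a$ exceed $L$, and $\bar m_{34}=0$. So $m=m_{12}m_{34}$ lies in $\M(v)$, and at any such $a$ the derivative of $\bar m$ in a direction $\dot v$ is
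$$\bar m_{12}\,(1-F_3)(1-F_4)e^{a+v_3+v_4}(\dot v_3-\dot v_4).$$
Such an $a$ exists if $v_1\neq v_2$, for otherwise $G(x)e^{-x}$ would be periodic and thus equal to one. Therefore, for any $b\ne0$, (\ref{flat}) fails for almost every $x$ with $x\beta\in O$.
\end{proof}

\subsection{Efficiency of the moment estimator for sums of exponentials}

We turn to the second problem. Let $T\ge3$ and
\begin{equation}\label{gl}
G(x)=\sum_{j=1}^{T-1}w_je^{\lambda_jx},\qquad w_j>0,\quad0<\lambda_1<\dots<\lambda_{T-1},
\end{equation}
with known exponents. The reciprocal family reduces to this one on replacing $(X,Y)$ by $(-X,\one-Y)$.

Let $v$ have distinct coordinates. A non-zero sum of $T-1$ real exponentials has at most $T-2$ real zeros, so all maximal minors of the matrix $(e^{\lambda_jv_t})$ are non-zero. Hence the map
\begin{equation}\label{hyper}
\zeta\mapsto g,\qquad g_t=\sum_jw_je^{\lambda_jv_t}\zeta_j,
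\end{equation}
is an isomorphism of $\R^{T-1}$ onto a hyperplane $\{\sum_tM_tg_t=0\}$, where all $M_t$ are non-zero and do not depend on the weights $w$. The curve $g_t=G(v_t+a)$ is the image of $\zeta_j=e^{\lambda_ja}$. The moment function of \cite{DDM23} is the $m_0\in\M(v)$ with $\tilde m_0(g)=\sum_tM_tg_t$. The optimal estimator based on it \cite{C87} has inverse asymptotic covariance
$$\mathcal J_\theta=\E\Big[\frac{\E[m_0\dot\ell|X]\,\E[m_0\dot\ell|X]^\top}{\E[m_0^2|X]}\Big].$$

In \cite{DDM23} the weights are unknown. If $\dot\ell_w$ is their score, the proof of Theorem \ref{range} shows that the information for $\beta$ is then the matrix $\I'_\theta$ given by
$$b^\top\I'_\theta b=\min_\eta\E\big(\Pi_X(b\cdot\dot\ell+\eta\cdot\dot\ell_w)\big)^2 .$$
As $m_0$ is a moment function for all weights, $\E[m_0\dot\ell_w|X]=0$. Thus $\mathcal J_\theta\le\I'_\theta\le\I_\theta$.

\begin{theorem}\label{gmm}
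Assume Condition \ref{cond} and (\ref{gl}).
\begin{enumerate}
\item[(a)] Suppose that the sums $\sum_jn_j\lambda_j$, over integers $n_j\ge0$ with $\sum_jn_j\le T-1$, are all distinct. Then $\mathcal J_\theta=\I'_\theta=\I_\theta$.
\item[(b)] Suppose that $T\ge4$, that $\lambda_1+\lambda_3=2\lambda_2$, and that the effects are Gaussian. Then $b^\top\I'_\theta b>b^\top\mathcal J_\theta b$ for every $b$ that is not a multiple of $\beta$.
\end{enumerate}
\end{theorem}

For $T=3$ the hypothesis of (a) reads $\lambda_2\neq2\lambda_1$, which is the restriction in \cite[Theorem 3.1]{DDM23}. Part (b) covers $\lambda_j=j$ for all $T\ge4$ and $d\ge2$.

\begin{proof}
(a) Let $m\in\M(v)$, where $v$ has distinct coordinates. Since $m(1,\dots,1)=0$, substituting (\ref{hyper}) into $\tilde m$ gives a polynomial in $\zeta$ of degree at most $T-1$. Along $\zeta_j=e^{\lambda_ja}$ its monomials are distinct exponentials, so it is zero. Thus $\tilde m$ vanishes on the hyperplane and is divisible by $\tilde m_0$. Now $\tilde m_0$ has degree one in every variable and $\tilde m$ has degree at most one in each, so the quotient is constant. Hence $\M(X\beta)=\R m_0$ almost surely, and $\I_\theta=\mathcal J_\theta$.

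(b) The form $\zeta_1\zeta_3-\zeta_2^2$ vanishes on the curve. Extend it from the hyperplane to a quadratic form in $g$. As all $M_t\neq0$, subtracting the product of $\tilde m_0$ and a suitable linear form removes all squares $g_t^2$. We obtain a non-zero $m_1\in\M(v)$ supported on outcomes with exactly two successes. In particular $m_0m_1=0$ on $\{0,1\}^T$.

Suppose $b^\top\I'_\theta b=b^\top\mathcal J_\theta b$. Then for some $\eta$, the score $b\cdot\dot\ell+\eta\cdot\dot\ell_w$ is almost surely conditionally orthogonal to every element of $\M(X\beta)$ with such a support. Apply Lemma \ref{gauss} to the derivative of $\bar m_1$ in the direction $(xb,\eta)$, which is bounded in $a$. For $\nu$-almost every $x$, with $v=x\beta$ and $g_t=G(v_t+a)$, this yields
$$\sum_t\partial_t\tilde m_1(g)\big[(xb)_tG'(v_t+a)+\eta\cdot\partial_wG(v_t+a)\big]=0\qquad\text{for all }a.$$
The pair $(X\beta,Xb)$ has a density on $\R^{2T}$. So for some $v$ with distinct coordinates the identity holds for a set of vectors $xb$ of positive measure. As $G'>0$, each $\partial_t\tilde m_1(g)$ then vanishes for all $a$. But this is a linear combination of $T-1$ of the functions $G(v_s+\cdot)$, which are independent. Hence $m_1=0$, a contradiction.
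\end{proof}

\subsection{Concluding remarks}

\begin{remark}[Period dummies]
Theorem \ref{infer}(a) uses the density of $\nu$ only to ensure that the differences $((X_2-X_1)\cdot\beta,(X_3-X_1)\cdot\beta)$ have a density. It therefore also covers designs with period dummies, as in \cite{C10}.
\end{remark}

\begin{remark}[Scope]
Theorem \ref{infer}(b) shows that every listed link does allow identification and $\sqrt N$-consistent estimation. It does not assert this for every law of the effects. Likewise, Theorem \ref{gmm} does not determine which of the remaining linear relations among the exponents destroy efficiency.
\end{remark}

\section{Appendix}

\subsection{Moment functions as determinants}

\begin{lemma}\label{cof}
For any link there are countably many families $(m_v^{(1)},\dots,m_v^{(J)})_{v\in\R^T}$ of multi-affine polynomials, whose coefficients are polynomials in finitely many of the numbers $F(v_t+a)$, $a\in\mathbb Q$, such that each non-trivial $\M(v)$ has one of them as a basis. If $F$ is analytic and $\M(v)\ne\{0\}$ for all $v$, then a single family lies in $\M(v)$ for every $v$ and is a basis off the zero set of a non-zero analytic function $\delta$.
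\end{lemma}

\begin{proof}
Let $r=2^T-\dim\M(v^0)<2^T$. There are multi-affine monomials $q_1,\dots,q_r$ and rationals $a_1,\dots,a_r$ such that $\delta(v)=\det[q_j(F(v+a_i\one))]$ is non-zero at $v^0$. For each further monomial $q$, border this matrix by the column $(q(F(v+a_i\one)))_i$ and the row $(q_1(z),\dots,q_r(z),q(z))$. The determinant is a multi-affine polynomial in $z$ in which $q$ has coefficient $\delta(v)$. It lies in $\M(v)$ whenever $\dim\M(v)\ge2^T-r$, and these polynomials form a basis if also $\delta(v)\ne0$. In the analytic case choose $v^0$ with $r$ maximal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Assume (a). The logistic link satisfies (c), so in Steps 1--3 we may suppose that $\Lambda$ in (\ref{two}) is countable.

\medskip

\textit{Step 1: $F$ is analytic.} As is common for functional equations \cite{Ja05}, we derive a differential equation from the dependence on the parameters. Let $v$ be such that no difference $v_s-v_t$, $s\ne t$, lies in $\Lambda$. This holds for almost every $v$. Let $0\ne m\in\M(v)$ and $U(a)=F(v+a\one)$.

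By (\ref{two}), $m$ involves all three variables. It is also irreducible. Indeed, the factors of a multi-affine polynomial involve disjoint sets of variables, so one factor would be affine in a single variable. That factor vanishes at no more than one point of the curve $U$, so the other would vanish on all of it, contradicting (\ref{two}). Writing
$$m=z_3A(z_1,z_2)-B(z_1,z_2),$$
the polynomials $A,B$ are therefore coprime and have finitely many common zeros. On the curve, $A=0$ implies $B=0$, and $F$ is injective. So $\partial_{z_3}m(U(a))$ vanishes for only finitely many $a$. The same holds for $z_1$ and $z_2$.

By Lemma \ref{cof} there are a Borel set $S$ of such $v$, of positive measure, and one family $m_v=m_v^{(1)}$ with $0\ne m_v\in\M(v)$ on $S$. A monotone function is differentiable almost everywhere. We can therefore fix $v\in S$ at which the coefficients of $m_v$ have all partial derivatives, and such that each set $S_t=\{\epsilon:v+\epsilon\mathbf e_t\in S\}$ has density one at $0$. Here $\mathbf e_t$ is the $t$-th unit vector.

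Let $a$ avoid the finite set where some $\partial_{z_t}m_v(U(a))$ vanishes. For small $\epsilon\in S_t$, solve the equation $m_{v+\epsilon\mathbf e_t}(F(v+\epsilon\mathbf e_t+a\one))=0$ for $F(v_t+a+\epsilon)$. The resulting expression is differentiable at $\epsilon=0$. Every small $\epsilon$ lies between two elements of $S_t$ of the form $\epsilon(1+o(1))$. By monotonicity, $F$ is thus differentiable at $v_t+a$, and
$$U_t'(a)=-\frac{(\partial_{v_t}m_v)(U(a))}{(\partial_{z_t}m_v)(U(a))},\qquad t=1,2,3.$$
This is an autonomous system with analytic right hand side. Hence $F$ is analytic outside a finite set $Z$.

Given $x_0\in Z$, choose a new $v\in S$ with $x_0+v_1-v_3\notin Z$ and $x_0+v_2-v_3\notin Z$. Near $a=x_0-v_3$, the function $F(v_3+a)=B/A$ is a quotient of analytic functions whose denominator has isolated zeros. Being continuous, it is analytic. So $F$ is analytic on $\R$. The determinant of $\int_0^1(\pi\pi^\top)(v+a\one)da$ is then analytic in $v$ and vanishes on $S$, hence everywhere. This proves (b).

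\medskip

\textit{Step 2: a fixed base point.} Let $\mathcal K$ be the field of functions meromorphic near $\R$, and write $F_s=F(\cdot+s)$. Fix $s_0\notin\Lambda$ and put $u=(F,F_{s_0})$. Let $W$ be the four-dimensional space of complex multi-affine polynomials in two variables, viewed as forms of bidegree $(1,1)$ on $\Sigma=\mathbb P^1\times\mathbb P^1$. By (\ref{two}), no non-zero element of $W$ vanishes on $u(\R)$. By (b), for every $s$ there are $A_s,B_s\in W$ with
$$F_s=B_s(u)/A_s(u).$$
So the field $K=\C(F,F_{s_0})$ contains all translates of $F$. By the same argument $K=\C(F_s,F_{s'})$ whenever $s-s'\notin\Lambda$.

Call $s$ \textit{regular} if $s\notin\Lambda\cup(s_0+\Lambda)$. Then $A_s,B_s$ have no common component in $\Sigma$, as $F_s$ would otherwise be a M\"obius function of $F$ or of $F_{s_0}$. Their common zeros form a scheme $Z_s$ of length two, the base locus of the pencil they span. Let $C$ be the Zariski closure of $u(\R)$ in $\Sigma$. It is irreducible, with function field $K$. We claim that either (c) holds, or
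\begin{equation}\label{base}
\parbox{0.8\textwidth}{some point $P\in\Sigma$ lies in $Z_s$ for uncountably many regular $s$, and no non-zero form of bidegree $(2,2)$ vanishes on $C$.}
\end{equation}

Suppose first that $C=\Sigma$. For regular $s,s'$ with $s-s'\notin\Lambda$, the map $(B_s/A_s,B_{s'}/A_{s'})$ is birational. If $Z_s$ and $Z_{s'}$ were disjoint, general members of the two pencils would meet only outside $Z_s\cup Z_{s'}$. Their intersection number is two, so the map would have degree two. Thus $Z_s$ meets $Z_{s'}$. Fixing $s'$ and varying $s$ gives (\ref{base}).

Suppose next that $C$ is a curve, with normalisation $\tilde C$, and lift $u$ to $\tilde u:\R\to\tilde C$. Translations of $K$ induce distinct automorphisms $\sigma_s$ of $\tilde C$ with $\tilde u(a+s)=\sigma_s(\tilde u(a))$. As $a\to\pm\infty$, the point $\tilde u(a)$ approaches the finite set where $F$ equals $1$, respectively $0$, and so it converges. The two limits are distinct and are fixed by every $\sigma_s$. In positive genus the stabiliser of a point is finite, so $\tilde C=\mathbb P^1$. Take a coordinate $z$ in which the two limits are $0$ and $\infty$. Then $z(a+s)/z(a)$ does not depend on $a$, and we may take $z=e^{\lambda a}$.

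All $F_s$ are now rational functions of $z$ of the same degree $n$, and $C$ has bidegree $(n,n)$. If $n\le2$, then (c) holds with solution space $\spn(1,z,z^2)$. Let $n\ge3$. The forms $A_s,B_s$ pull back to binary forms of degree $2n$ whose quotient has degree $n$, so they share a factor of degree $n$. If $Z_s$ avoided the singular points of $C$, the degree of this factor would be the length of $Z_s\cap C$, which is at most two. So for every regular $s$, $Z_s$ meets the finite singular set of $C$. This again gives (\ref{base}).

\medskip

\textit{Step 3: (\ref{base}) implies (c).} Call a three-dimensional complex subspace $V\subset\mathcal K$ a \textit{frame} if $F_sV\cap V\neq\{0\}$ for all $s$. Translates of frames are frames, and so are their multiples by non-zero elements of $\mathcal K$. For $P'\in\Sigma$ let $V_{P'}$ consist of the functions $A(u)$ with $A\in W$ vanishing at $P'$.

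The space $V_P$ is a frame. Indeed, if $\phi_1,\phi_2,\phi_3$ is a basis, the Gram determinant on $[0,1]$ of the six functions $\phi_i,F_s\phi_i$ is analytic in $s$, and by (\ref{base}) it has uncountably many zeros.

We show that there are at most two frames up to multiplication. (This is the analogue of the two-fold ambiguity in reconstruction from three one-dimensional views \cite{QK97}.) Any frame $V$ contains planes $\chi_1\spn(1,F)$ and $\chi_2\spn(1,F_{s_0})$. They are distinct by (\ref{two}), so they span $V$ and meet in a line. Thus $\chi_1l_1(F)=\chi_2l_2(F_{s_0})$ for non-zero affine polynomials $l_1,l_2$. Dividing by $\chi_1/l_2(F_{s_0})$ turns $V$ into
$$l_2(F_{s_0})\spn(1,F)+l_1(F)\spn(1,F_{s_0})=V_{P'},$$
where $P'$ is the common zero of $l_1(z_1)$ and $l_2(z_2)$ in $\Sigma$. Fix one regular $s$. As $V_{P'}$ is a frame, $F_s=B'(u)/A'(u)$ with $A',B'\in W$ vanishing at $P'$. The form $A_sB'-A'B_s$ vanishes on $C$, so it is zero by (\ref{base}). Since $A_s,B_s$ are coprime, $(A',B')$ is a constant multiple of $(A_s,B_s)$. Hence $P'\in Z_s$, which leaves at most two choices.

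The group $\R$ has no subgroup of index two, so every translate of $V_P$ is a multiple of $V_P$. Let $\omega$ be the Wronskian of a basis of $V_P$. Locally, $\omega^{-1/3}V_P$ is the solution space of an equation
$$f'''+p_1f'+p_0f=0,\qquad p_0,p_1\in\mathcal K.$$
Multiplying a frame by $\chi$ multiplies its Wronskian by $\chi^3$ and so leaves $p_0,p_1$ unchanged. These coefficients are therefore translation invariant, that is, constant. As $FV_P\cap V_P\ne\{0\}$, the function $F$, and hence $G$, is a quotient of two solutions on an interval. By analyticity this holds on $\R$, proving (c).

\medskip

\textit{Step 4: (c) implies (d).} Let $\mathcal E$ be the complex solution space, and let $\mathcal E_i$ be the span of the translates of $f_i$. Normalise the functionals `evaluation at $a$' on $\mathcal E$ to have norm one, and take a limit point as $a\to-\infty$. Since $f_1(a+s)=G(a+s)f_0(a+s)$ and $G(a+s)\to0$, this non-zero functional annihilates $\mathcal E_1$. So $\dim\mathcal E_1\le2$. Letting $a\to+\infty$ gives $\dim\mathcal E_0\le2$.

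If $f_0$ is an exponential, then $G$ solves a real constant coefficient equation of order at most two. A solution that is positive on $\R$ is a sum of at most two real exponentials with positive coefficients, and $G(-\infty)=0$ makes the exponents positive. The same applies to $1/G$ if $f_1$ is an exponential. This is family (I).

Otherwise $\mathcal E_0,\mathcal E_1$ are planes in $\mathcal E$. Their intersection is non-zero and translation invariant, so it contains an exponential. After dividing by it we have $\mathcal E_1=\spn(1,e_\mu)$ and $\mathcal E_0=\spn(1,e_{-\lambda})$ for some $\lambda,\mu\in\C$. Thus either $f_1=c_1+c_2e^{\mu x}$ with $c_1c_2\mu\ne0$, or $\mu=0$ and $f_1$ is a non-constant affine function. The same holds for $f_0$ with exponent $-\lambda$.

In particular $f_0$ does not tend to zero at $+\infty$, so $f_1=Gf_0$ is unbounded there. This forces $\operatorname{Re}\mu>0$ or $\mu=0$. By symmetry $\operatorname{Re}\lambda>0$ or $\lambda=0$, and $\lambda=\mu=0$ is excluded by $G(+\infty)=\infty$. If $\mu\neq0$, then $G$ is asymptotic at $+\infty$ to a constant multiple of $e^{\mu x}$ or $e^{\mu x}/x$. Positivity makes $\mu$ real, and likewise $\lambda$.

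As $G$ is real, we may replace $f_0,f_1$ by their real parts or by their imaginary parts. Unless this takes us back to family (I), both are strictly monotone, and $0<G<\infty$ shows that they have the same real zeros. If there is no zero we obtain (II). If there is a common zero $x_0$ we obtain (III). \qed

\subsection{Proof of Theorem \ref{infer}(b)}\label{pfinfer}

Let $F$ be in one of the families (I)--(III), and take the analytic family $m_v^{(j)}$ from Lemma \ref{cof}.

\begin{lemma}\label{scale}
If $b\notin\{0,\beta,-\beta\}$, the set of $x$ with $\M(xb)\subset\M(x\beta)$ is Lebesgue null. If $b\neq0$, the set of $x$ satisfying (\ref{flat}) is Lebesgue null.
\end{lemma}

\begin{proof}
We show that the failure of either claim produces $\sigma_n\to+\infty$ with
\begin{equation}\label{inv}
\M(v)\subset\M(\sigma_nv)\qquad\text{for all $n$ and almost every }v.
\end{equation}
If the first claim fails, analyticity gives $m_{xb}^{(j)}\in\M(x\beta)$ for all $x$ and $j$. When $b$ and $\beta$ are linearly independent, $(xb,x\beta)$ ranges over all of $\R^3\times\R^3$. So in every case there is $c$ with $|c|\notin\{0,1\}$ and $m^{(j)}_{cv}\in\M(v)$ for all $v$. Since $\dim\M(v)$ is constant almost everywhere, $\M(cv)=\M(v)$ almost everywhere. Then (\ref{inv}) holds with $\sigma_n=c^{2n}$ or $\sigma_n=c^{-2n}$.

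Differentiating the identity $m_v^{(j)}(F(v+a\one))=0$ shows that (\ref{flat}) places the derivative of $v\mapsto m_v^{(j)}$ at $x\beta$, in direction $xb$, in $\M(x\beta)$. If the second claim fails, it follows as before that $(v\cdot\nabla_v)m_v^{(j)}\in\M(v)$ for all $v$. Where $\delta(v)\ne0$, the basis $m^{(j)}_{\sigma v}$ then solves a linear differential system in $\sigma$ near $1$, so its span is constant there. By analyticity in $\sigma$ we get $\M(v)\subset\M(\sigma v)$ for all $\sigma$.

It remains to refute (\ref{inv}). For a logistic link, the two-period moment function at $v$ belongs to $\M(\sigma v)$ only if $(\sigma-1)(v_1-v_2)=0$. For the other links $\Lambda$ is countable. Fix $v_1,v_2$ with $\sigma_n(v_2-v_1)\notin\Lambda$ for all $n$ and $\delta(v_1,v_2,\cdot)\not\equiv0$, and write
$$m^{(1)}_{(v_1,v_2,s)}=z_3A(s,z_1,z_2)-B(s,z_1,z_2).$$
By (\ref{inv}) and continuity, for all $s$ and $a$,
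$$F(\sigma_ns+a)A(s,u_n(a))=B(s,u_n(a)),\qquad u_n(a)=(F(\sigma_nv_1+a),F(\sigma_nv_2+a)).$$
By (\ref{two}) and analyticity there is $a_n\in[0,1]$ with $A(\cdot,u_n(a_n))\not\equiv0$. The pairs $(A,B)(\cdot,u_n(a_n))$ lie in one finite-dimensional space of pairs of analytic functions of $s$. After normalisation, a subsequence converges to a pair $(A_*,B_*)\ne0$. It satisfies $B_*=0$ for $s<0$ and $B_*=A_*$ for $s>0$, which contradicts analyticity.
\end{proof}

The second claim shows that $\I_\theta$ is non-singular. For the remaining assertions we use a continuum of instruments, as in \cite{Bi90,DL04}, together with the sign restriction of Manski \cite{M87}. Define
$$\Psi(b)=\big(\E[m^{(j)}_{Xb}(Y)e^{\langle\cdot,X\rangle}]\big)_{j\le J}\in L^2([0,1]^{3d})^J,\qquad\gamma=\E[(Y_1-Y_2)(X_1-X_2)].$$
Under any parameter with slope $b\neq0$ we have $\Psi(b)=0$ and $\gamma\cdot b>0$, because $\E[Y_1-Y_2|X]$ has the sign of $(X_1-X_2)\cdot b$. Under slope zero, $\gamma=0$.

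Suppose that $\Psi(b)=0$ under $P_\theta$ for some $b\ne0$. Uniqueness of Laplace transforms gives $\E[m(Y)|X=x]=0$ for all $m\in\M(xb)$ and $\nu$-almost every $x$. Lemma \ref{gauss} yields $\M(xb)\subset\M(x\beta)$, so $b=\pm\beta$ by Lemma \ref{scale}. The sign of $\gamma\cdot b$ excludes $-\beta$, and $\beta$ is identified.

Similarly, $D\Psi(\beta)b=0$ implies $b^\top\I_\theta b=0$, so $D\Psi(\beta)$ is injective. By compactness, the criterion
$$\Phi(b)=\|\Psi(b)\|+\max(-\gamma\cdot b,0)$$
is at least $c|b-\beta|$ on $\mathcal B$, for some $c>0$. Now fix $h\in H$, and let $\beta_N$ be the slope of $\theta+h/\sqrt N$. Under that parameter, $\Psi$ and $\gamma$ converge to their values at $\theta$, the former in $C^2$ on bounded sets. So for large $N$ the corresponding criterion $\Phi_N$ vanishes at $\beta_N$ and is at least $c'|b-\beta_N|$ on $\mathcal B$, with $c'>0$ independent of $h$.

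Let $\hat\Phi_N$ be the criterion with sample means in place of expectations, and let $\hat\beta_N$ be a measurable minimiser of it over $\mathcal B$. The summands have bounded derivatives of all orders in $b$ on a ball containing $\mathcal B$. Bounding the supremum by a Sobolev norm in $b$ and taking variances gives
$$\E\sup_{\mathcal B}|\hat\Phi_N-\Phi_N|^2\le C/N,$$
with $C$ independent of $h$. Since $c'|\hat\beta_N-\beta_N|\le2\sup_{\mathcal B}|\hat\Phi_N-\Phi_N|$, the local risk is finite. \qed

\end{document}
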